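\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\process}[1]{\{#1_t\}_{t\geq0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Chung-Fuchs type conditions for Feller processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study when the symbol alone decides the recurrence of a Feller process. Sandri\'c proved that a Chung-Fuchs type condition implies recurrence under an additional hypothesis on the characteristic function of the process. We show that this hypothesis cannot be omitted, even on the line and for a real symbol converging to that of the Cauchy process. This disproves a conjecture of his. For symbols close to that of a subordinate Brownian motion with lower scaling, we obtain a weighted Chung-Fuchs condition which needs no information on the law of the process, and we prove that it is sharp up to a constant in the weight. In particular, the critical relative error is of order $(\log|x|)^{-2}$ for the Cauchy process and $(\log|x|)^{-1}$ for planar Brownian motion. For an arbitrary L\'evy symbol, an integrable relative error preserves both recurrence and transience, and on the line this is optimal among power rates. Finally, the unweighted condition is sufficient for every process which is reversible with respect to a translation bounded measure.
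\end{abstract}

\section{Introduction}\label{s1}

This paper is concerned with recurrence criteria for Feller processes which can be read off the symbol. Let $\process{F}$ be a Feller process on $\R^d$, $d\geq1$. Thus $P_th(x):=\E^x[h(F_t)]$ defines a strongly continuous semigroup on the space $C_\infty(\R^d)$ of continuous functions vanishing at infinity. We assume that
\begin{description}
\item[(C1)] the domain of the generator contains $C_c^\infty(\R^d)$.
\end{description}
By Courr\`ege's theorem (see \cite{BSW}), the generator acts on such functions by
\begin{equation}\label{pdo}
\LL h(x)=-\int_{\R^d}q(x,\xi)e^{i\langle\xi,x\rangle}\hat h(\xi)\,d\xi,\qquad
\hat h(\xi):=(2\pi)^{-d}\int_{\R^d}e^{-i\langle\xi,x\rangle}h(x)\,dx,
\end{equation}
where the \emph{symbol} $q(x,\xi)$ is continuous and negative definite in $\xi$. We also assume that
\begin{description}
\item[(C2)] $Q(\xi):=\sup_{x}|q(x,\xi)|\leq c(1+|\xi|^2)$ for some $c>0$ and all $\xi$;
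\item[(C3)] $q(\cdot,0)=0$.
\end{description}
In terms of the L\'evy triplet $(b(x),c(x),\nu(x,dy))$ of $q(x,\cdot)$,
\begin{align*}
\LL h(x)={}&\langle b(x),\nabla h(x)\rangle+\tfrac12\operatorname{tr}\big(c(x)D^2h(x)\big)\\
&+\int_{\R^d}\big(h(x+y)-h(x)-\langle y,\nabla h(x)\rangle1_{\{|y|\leq1\}}\big)\nu(x,dy).
\end{align*}
This formula defines $\LL h$ for $h\in C_b^2(\R^d)$ and, with values in $(-\infty,\infty]$, for nonnegative $h\in C^2(\R^d)$. We write $U_\lambda:=\int_0^\infty e^{-\lambda t}P_t\,dt$ and $U:=U_0$.

\begin{definition}
The process is \emph{$\varphi$-irreducible}, for a nonzero $\sigma$-finite measure $\varphi$, if $U1_B>0$ everywhere whenever $\varphi(B)>0$. It is then called \emph{recurrent} if $U1_B\equiv\infty$ for all such $B$, and \emph{transient} if countably many Borel sets $B$ with $U1_B$ bounded cover $\R^d$.
\end{definition}

An irreducible process has exactly one of these two properties \cite[Theorem 2.3]{Tw}. Our last standing assumption is that
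\begin{description}
\item[(C4)] the process is $\varphi$-irreducible for a measure $\varphi$ with full support.
\end{description}
As in \cite{San}, a Feller process satisfying (\textbf{C1})--(\textbf{C4}) is called \emph{nice}, and it is called \emph{symmetric} if its symbol is real.

A L\'evy process with symbol $\psi$ is recurrent if, and only if, $\re(1/\psi)$ is not integrable at the origin (see \cite[Section 37]{Sato}). Sandri\'c \cite[Theorem 1.2]{San} proved that a nice Feller process is recurrent if
\begin{equation}\label{CF}
\int_{\{|\xi|<r\}}\frac{d\xi}{Q(\xi)}=\infty\quad\text{for some }r>0
\end{equation}
and, in addition, $\Phi_t(\xi):=\E^0[e^{i\langle\xi,F_t\rangle}]$ satisfies
\begin{equation}\label{pos}
\re\Phi_t(\xi)\geq0\quad\text{for all }t\geq0,\ \xi\in\R^d.
\end{equation}
The result also holds with an integrated form of \eqref{pos}; see \cite[Section 1]{San2} and the discussion after Theorem \ref{tlaw}. Both forms concern the law of the process, which is rarely known. It was conjectured in \cite[after Theorem 2.6]{San} that symmetric processes satisfy $\Phi_t(\xi)\geq e^{-ctQ(\xi)}$, which would make \eqref{pos} automatic for them.

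There are classical reasons for caution. A uniformly elliptic planar diffusion without drift can be transient; see the integral tests of Meyers and Serrin \cite{MS} and Bhattacharya \cite{Bh}, and \cite{GMMW} for random walks. In particular, the symmetrization argument of \cite{SW}, by which \eqref{pos} is derived in \cite[Theorems 2.9 and 2.10]{San}, cannot hold in general, and we do not use it. On the line, there are transient martingales with heavy tailed jumps \cite{RF,GMPW}. In the positive direction, Foster-Lyapunov conditions on the L\'evy triplet, based on powers and iterated logarithms, are given in \cite{Wang,San3}. Reversible jump processes are treated through volume growth and moments of the jump kernel in \cite{MUW,OU}.

We ask how much the symbol may depend on $x$ before the Chung-Fuchs criterion fails. Our reference symbols are those of subordinate Brownian motions, $\psi(\xi)=f(|\xi|^2)$. Here $f$ is a Bernstein function (see \cite{SSV}); all Bernstein functions in this paper are nonzero and vanish at $0$. We assume that, for some $a>0$ and $\alpha\in(0,2]$,
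\begin{equation}\label{scal}
f(t)\geq a(t/s)^{\alpha/2}f(s),\qquad 0<s\leq t\leq1.
\end{equation}
Let $j(|y|)dy$ be the L\'evy measure of $\psi$, possibly zero. For a nonincreasing function $\delta:[1,\infty)\to(0,1]$, put
\begin{equation}\label{eps}
K(r):=\inf\big\{K\geq1:\ r^dj(r/2)\leq\delta(r)f(K^2/r^2)\big\},\qquad \eps(r):=\delta(r)K(r)^{-d},
\end{equation}
with $\inf\emptyset=\infty$, and define the \emph{weighted Chung-Fuchs integral}
$$I(A):=\int_{\{|\xi|<1\}}\exp\left[-A\int_1^{1/|\xi|}\delta(s)\frac{ds}{s}\right]\frac{d\xi}{\psi(\xi)},\qquad A>0.$$
For Brownian motion $\eps=\delta$, while for the Cauchy process on the line $\eps=\pi\delta^2/4$. The following theorem is our main result.

\begin{theorem}\label{tmain}
Let $f$ satisfy \eqref{scal}.
\begin{enumerate}
\item[(i)] There is $A^*=A^*(d,a,\alpha)<\infty$ with the following property. If $I(A^*)=\infty$, then every nice Feller process whose symbol satisfies
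\begin{equation}\label{close}
|\gamma(x)q(x,\xi)-\psi(\xi)|\leq\eps(|x|)\psi(\xi),
\end{equation}
for some function $\gamma>0$, all large $|x|$ and all $|\xi|\leq|x|^{-1/2}$, is recurrent.
\item[(ii)] Assume that $j(r)\leq Dj(2r)$ for $r\geq1$. There is $A_*=A_*(d,a,\alpha,D)>0$ with the following property. If $\delta$ is continuous and slowly varying and $I(A_*)<\infty$, then there is a transient symmetric nice Feller process such that $q(x,\cdot)=\psi$ for $|x|\leq1$, and \eqref{close} holds with $\gamma=1$ for all $|x|\geq1$ and all $\xi\in\R^d$.
\end{enumerate}
\end{theorem}

Part (i) assumes nothing about the law of the process. The symbol need not be real, it is unrestricted for $x$ in a compact set, and the measures $\nu(x,dy)$ may be singular. For $q=\psi$ and $\delta(r)=1/r$, the condition is the classical one. Two special cases are worth stating.

\begin{corollary}\label{cmain}
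\begin{enumerate}
\item[(i)] Let $f$ satisfy \eqref{scal}, and let $\omega$ be nonincreasing with
$$\int_1^\infty\omega(r)^{\alpha/(d+\alpha)}\frac{dr}{r}<\infty.$$
If a nice Feller process satisfies $|q(x,\xi)-\psi(\xi)|\leq\omega(|x|)\psi(\xi)$ for large $|x|$ and $|\xi|\leq|x|^{-1/2}$, then \eqref{CF} implies that it is recurrent.
\item[(ii)] Let $d\in\{1,2\}$. There are $0<\kappa_1<\kappa_2<\infty$ such that the condition
$$\big|q(x,\xi)-|\xi|^d\big|\leq\frac{\kappa}{(\log|x|)^{2/d}}\,|\xi|^d,\qquad |x|\geq2,\ \xi\in\R^d,$$
implies the recurrence of a nice Feller process when $\kappa\leq\kappa_1$. When $\kappa\geq\kappa_2$, it is satisfied by a transient symmetric nice Feller process with $Q(\xi)\leq2|\xi|^d$.
\end{enumerate}
\end{corollary}

The transient processes in (ii) satisfy \eqref{CF}. Hence \eqref{pos} cannot be dropped from \cite[Theorem 1.2]{San}, and the conjecture above is false, in dimension one as well as in dimension two. For diffusions, the weight in $I(A)$ and the rate $1/\log|x|$ go back to \cite{MS}; see also Lamperti \cite{Lam}. The different rate on the line is an effect of the jumps.

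If the error is integrable, the reference process can be any L\'evy process, and the criterion becomes necessary and sufficient.

\begin{theorem}\label{tint}
\begin{enumerate}
\item[(i)] Let $\process{L}$ be any L\'evy process, with symbol $\psi$. Let $\omega:[0,\infty)\to(0,\infty)$ be nonincreasing with $\int_{\R^d}\omega(|x|)dx<\infty$. If a nice Feller process $\process{F}$ satisfies, for some $\rho>0$,
\begin{equation}\label{close1}
|q(x,\xi)-\psi(\xi)|\leq\omega(|x|)|\psi(\xi)|,\qquad x\in\R^d,\ |\xi|\leq\rho,
\end{equation}
then $\process{F}$ is recurrent if, and only if, $\process{L}$ is recurrent.
\item[(ii)] Let $d=1$ and $\eta\in(0,1)$. There are a recurrent subordinate Brownian motion and a transient symmetric nice Feller process which satisfy \eqref{close1} for all $\xi\in\R$, with $\omega(r)=C(1+r)^{-1+\eta}$ for some $C>0$.
\end{enumerate}
\end{theorem}

Part (ii) also shows that, without \eqref{scal}, Corollary \ref{cmain} (i) fails for every positive exponent in the Dini condition. Our last result involves no reference process.

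\begin{theorem}\label{tlaw}
A nice Feller process satisfying \eqref{CF} is recurrent in each of the following cases.
\begin{enumerate}
\item[(i)] It is reversible with respect to a nonzero measure $m$ such that $\sup_ym(B_1(y))<\infty$, where $B_r(y)$ denotes the closed ball of radius $r$ around $y$.
\item[(ii)] For some $s\in(0,1]$ and some nonzero $\phi\in C_c(\R^d)$ with $\phi\geq0$ and $\hat\phi\geq0$, we have $\limsup_{\lambda\to0}J_\lambda/D_\lambda>-s$, where
$$J_\lambda:=\int_{\R^d}\hat\phi(\xi)\int_{s/Q(\xi)}^\infty e^{-\lambda t}\re\Phi_t(\xi)\,dt\,d\xi,\qquad D_\lambda:=\int_{\R^d}\frac{\hat\phi(\xi)\,d\xi}{\lambda+2Q(\xi)}.$$
\end{enumerate}
\end{theorem}

By (i), condition \eqref{CF} alone does suffice when the semigroup is symmetric on $L^2(\R^d,dx)$. Case (ii) is only a modest refinement of the argument in \cite{San}, and it contains both forms of Sandri\'c's theorem. Indeed, \eqref{pos} gives $J_\lambda\geq0$, and the integrated hypothesis stated in \cite{San2} says that $J_\lambda$ stays bounded from below for $s=(\log2)/4$ and products $\phi$ of tent functions, whereas $D_\lambda\to\infty$.

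Let us explain the form of \eqref{eps}. Seen from a point $x$, the potential kernel of $\psi$ splits into a part which is smooth on the scale $|x|/K$ and a peak near the origin. On the smooth part, an error $\eps$ in the symbol costs $\eps K^d$. On the peak, the worst that can happen is that all jumps into it are suppressed, because $\nu(x,dy)$ is nonnegative. This costs $|x|^dj(|x|/2)/f(K^2/|x|^2)$. Definition \eqref{eps} balances the two costs, and our counterexample realizes both. We do not determine the optimal constants $A_*$ and $A^*$.

The paper has two further sections. Section \ref{s2} contains the general tools and the proofs of Theorems \ref{tint} and \ref{tlaw}. In Section \ref{s3} we prove Theorem \ref{tmain}, with part (i) in a form which lets the reference symbol depend on $x$, and we deduce Corollary \ref{cmain}.

\section{Recurrence and transience without scaling assumptions}\label{s2}

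We first collect some tools. Throughout, $g_t(x):=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, so that $\hat g_t(\xi)=(2\pi)^{-d}e^{-t|\xi|^2}$, and $B_r:=B_r(0)$. By (\textbf{C2}), the L\'evy triplet is bounded. Hence, by cutting off and mollifying, $h(F_t)-\int_0^t\LL h(F_s)ds$ is a martingale for every $h\in C_b^2(\R^d)$. Also, \eqref{pdo} holds whenever $h=\int e^{i\langle\xi,\cdot\rangle}\hat h(\xi)d\xi$ with $(1+|\xi|^2)\hat h$ integrable. Taking $h=e^{i\langle\xi,\cdot\rangle}$ in the martingale property gives, for every initial law $\mu$,
\begin{equation}\label{lip}
\big|\E^\mu[e^{i\langle\xi,F_t\rangle}]-\E^\mu[e^{i\langle\xi,F_0\rangle}]\big|\leq tQ(\xi).
\end{equation}
If $Q(\xi)=0$, then $\langle\xi,F_t\rangle\in2\pi\mathbb{Z}$ $\PP^0$-a.s.\ for each $t$, so $\xi=0$ by (\textbf{C4}). As $Q$ is lower semicontinuous, $1/Q$ is locally bounded away from the origin. Therefore \eqref{CF} does not depend on $r$.

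The next lemma contains the standard Foster-Lyapunov criteria in the form we need.

\begin{lemma}\label{lfl}
Let $\process{F}$ be a nice Feller process.
\begin{enumerate}
\item[(i)] If it is transient, then $U1_C$ is bounded for every compact set $C$.
\item[(ii)] It is recurrent if there is a nonnegative $V\in C^2(\R^d)$ such that $V(x)\to\infty$ as $|x|\to\infty$ and $\LL V\leq0$ outside some ball $B_R$.
\item[(iii)] It is transient if there is a strictly positive $H\in C_b^2(\R^d)$ such that $\inf H=0$ and $\LL H<0$ outside some ball $B_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There is a compact set $B$ with $\varphi(B)>0$ and $U1_B$ bounded. The function $U_11_B$ is strictly positive and upper semicontinuous. By Baire's theorem, $1_O\leq nU_11_B$ for some nonempty open set $O$ and some $n$. The function $U_11_O$ is strictly positive and lower semicontinuous, so $1_C\leq n'U_11_O$ for some $n'$. Since $UU_1\leq U$, we get $U1_C\leq nn'U1_B$.

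(ii) For concave $\theta\in C^2$ we have $\LL(\theta\circ V)\leq\theta'(V)\LL V$ outside $B_R$. Take $\theta$ nondecreasing, equal to the identity on $[0,n]$ and constant on $[n+1,\infty)$. If $\tau$ is the entrance time of $B_R$, then $\theta(V(F_{t\wedge\tau}))$ is a nonnegative supermartingale. Suppose that the process is transient. By (i), its paths are a.s.\ unbounded, so the maximal inequality gives $\PP^x(\tau=\infty)\leq V(x)/n$. Thus $\tau<\infty$ a.s.\ for every $x$.

Let $\phi\in C_c(\R^d)$ be nonnegative, and positive on $B_R$. By lower semicontinuity, $U\phi\geq c>0$ on $B_R$, and by the strong Markov property the same holds everywhere. This contradicts $P_tU\phi=\int_t^\infty P_s\phi\,ds\to0$.

(iii) Take $\theta\in C^2$ concave and nondecreasing, equal to the identity near $0$ and constant on $[\min_{B_R}H,\infty)$. Then $h:=-\LL(\theta\circ H)\geq-\theta'(H)\LL H\geq0$ everywhere, and $h>0$ on a nonempty open set. Since $Uh\leq\theta\circ H<\infty$, condition (\textbf{C4}) rules out recurrence.
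\end{proof}

All our examples come from the following construction.

\begin{lemma}\label{lcon}
Let $\LL_0$ generate a symmetric L\'evy process with symbol $\psi$ and L\'evy measure $\nu_0$. Let $\mu(x,dy)$ be a signed kernel, symmetric in $y$ and of uniformly bounded total variation, such that $\mathcal{B}h(x):=\int(h(x+y)-h(x))\mu(x,dy)$ maps $C_\infty(\R^d)$ into itself. Assume that either
\begin{enumerate}
\item[(a)] $\LL_0$ is a positive multiple of $\Delta$ and $\mu\geq0$, or
\item[(b)] $\nu_0(dy)+\mu(x,dy)\geq J(y)dy$ for all $x$, where $J$ is strictly positive and integrable.
\end{enumerate}
Then $\LL_0+\mathcal{B}$ generates a nice Feller process with symbol $\psi(\xi)+\int(1-\cos\langle\xi,y\rangle)\mu(x,dy)$.
\end{lemma}

\begin{proof}
As a bounded perturbation of $\LL_0$, the operator generates a strongly continuous semigroup and has $C_c^\infty(\R^d)$ as a core. On this core it satisfies the positive maximum principle, because $\nu_0+\mu(x,\cdot)\geq0$. By the Hille-Yosida-Ray theorem \cite[Theorem 4.2.2]{EK}, it is a Feller generator. Conditions (\textbf{C1})--(\textbf{C3}) are clear.

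In case (a), $\mathcal{B}+\Lambda$ is a positive operator for large $\Lambda$. The resolvent equation gives $U_1\geq(1+\Lambda-\LL_0)^{-1}$, so we may take Lebesgue measure as $\varphi$.

In case (b), let $\mathcal{J}h:=\int h(\cdot+y)J(y)dy$ and $\Lambda:=\int J$. As above, $\LL_0+\mathcal{B}-(\mathcal{J}-\Lambda)$ is a Feller generator. Let $U'$ be its resolvent at $1+\Lambda$. Then $U_1=U'+U'\mathcal{J}U_1\geq U'\mathcal{J}U'$. So the process is irreducible with respect to $\varphi(B):=\int g_1(y)U'1_B(y)dy$. This measure has full support, since $U'1_O>0$ on every open set $O$.
\end{proof}

\begin{example}
In any dimension, Lemma \ref{lcon} (a) gives a nice Feller process with symbol
$$q(x,\xi)=|\xi|^2+\frac{8\,(1-\cos\langle\xi,3x\rangle)}{1+|x|^2}.$$
It jumps from $x$ to $4x$ or $-2x$. For $H(x)=(1+|x|^2)^{-1}$, we have $\LL H(x)=(8-2d-27/4+o(1))|x|^{-4}$ as $|x|\to\infty$. So the process is transient, although $|\xi|^2\leq q(x,\xi)\leq37|\xi|^2$. On the line, every nonzero symbol satisfies $Q(\xi)\geq c\xi^2$ near the origin. Hence no order of divergence in \eqref{CF} is enough for recurrence.
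\end{example}

\begin{proof}[Proof of Theorem \ref{tlaw}]
(i) We use the familiar expression of a return probability as an $L^2$-norm (see, e.g., \cite{CG}). Choose a ball $B$ with $m(B)>0$, and let $\mu$ be the normalized restriction of $m$ to $B$. By reversibility, $p_t:=P_t1_B/m(B)$ is the $m$-density of $F_t$ under $\PP^\mu$, and $\int p_t^2\,dm=\PP^\mu(F_{2t}\in B)/m(B)$. The function $g_1*m$ is bounded. Using $2p_t(x)p_t(y)\leq p_t(x)^2+p_t(y)^2$, we get
\begin{align*}
\int_{\R^d}\hat g_1(\xi)\big|\E^\mu[e^{i\langle\xi,F_t\rangle}]\big|^2d\xi
&=\iint g_1(x-y)p_t(x)p_t(y)\,m(dx)m(dy)\\
&\leq\frac{\|g_1*m\|_\infty}{m(B)}\,\PP^\mu(F_{2t}\in B).
\end{align*}
For small $|\xi|$, \eqref{lip} gives $|\E^\mu[e^{i\langle\xi,F_t\rangle}]|\geq(1/2-tQ(\xi))_+$. The square of this bound has integral $1/(24Q(\xi))$ in $t$. By \eqref{CF}, $\int U1_B\,d\mu=\infty$, and Lemma \ref{lfl} (i) yields recurrence.

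(ii) Write $Q=Q(\xi)$. The function $t\mapsto(1-tQ)_+-e^{-2tQ}$ has integral zero and changes sign once, from positive to negative. Together with \eqref{lip} and the monotonicity of $e^{-\lambda t}(1-tQ)_+$, this gives
$$\int_0^{s/Q}e^{-\lambda t}\re\Phi_t(\xi)\,dt\geq s\int_0^{1/Q}e^{-\lambda t}(1-tQ)\,dt\geq\frac{s}{\lambda+2Q}.$$
By Fourier inversion, $U_\lambda\phi(0)\geq sD_\lambda+J_\lambda$. Since $\hat\phi(0)>0$, \eqref{CF} implies $D_\lambda\to\infty$. Hence $U\phi(0)=\infty$, and Lemma \ref{lfl} (i) applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tint} (i)]
Fix a strictly positive Schwartz function $\phi$ with $\hat\phi$ supported in $B_\rho$. For instance, take $\phi=g_1*|\phi_0|^2$ with $0\neq\hat\phi_0\in C_c^\infty(B_{\rho/2})$. Let $U^L_\lambda$ be the resolvent of $\process{L}$, and write $\omega(x)=\omega(|x|)$. If $m$ is a finite measure, then $h_\lambda:=U_\lambda^L(\phi*m)$ has Fourier transform $\widehat{\phi*m}/(\lambda+\psi)$. Since $|\psi|\leq|\lambda+\psi|$, \eqref{pdo} and \eqref{close1} give
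\begin{equation}\label{res}
|(\lambda-\LL)h_\lambda-\phi*m|\leq\|\hat\phi\|_1\,m(\R^d)\,\omega.
\end{equation}
The strong Markov property at the entrance time of $B_1(y)$ gives
\begin{equation}\label{tb}
U_\lambda^L1_{B_1(y)}(0)\leq U^L_\lambda1_{B_2}(0),\qquad y\in\R^d,\ \lambda\geq0.
\end{equation}

Suppose that $\process{F}$ is transient. Below, $C$ does not depend on $\lambda>0$ or $y$. Put $\phi_y:=\phi(\cdot-y)$. We apply $U_\lambda$ to \eqref{res}, with $m$ the unit mass at $y$, and obtain
$$|U_\lambda^L\phi_y(0)-U_\lambda\phi_y(0)|\leq CU_\lambda\omega(0).$$
By \eqref{tb}, $U_\lambda^L\phi_y(0)\leq CU_\lambda^L\phi(0)$. Thus $N_\lambda:=\sup_yU_\lambda1_{B_1(y)}(0)\leq1/\lambda$ satisfies
$$N_\lambda+U_\lambda^L\phi(0)\leq CU_\lambda(\phi+\omega)(0).$$
The suprema of $\phi+\omega$ over the cubes of the unit lattice are summable. So, for a large $R$ independent of $\lambda$, the right-hand side is at most $C'U1_{B_R}(0)+N_\lambda/2$. By Lemma \ref{lfl} (i), $U^L_\lambda\phi(0)$ stays bounded as $\lambda\to0$. Hence $\process{L}$ is transient.

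Conversely, suppose that $\process{L}$ is transient, and take $m(dy)=\omega(y)1_{\{|y|>R\}}dy$. For $|x|>R+2$, integration over $B_1(x-x/|x|)$ shows that $\phi*m(x)\geq c\,\omega(x)$, with $c>0$ independent of $R$. Fix $R$ such that $\|\hat\phi\|_1m(\R^d)<c$. By \eqref{tb}, $H:=U_0^L(\phi*m)$ belongs to $C_b^2(\R^d)$, and $h_\lambda\to H$ boundedly and pointwise, together with the first two derivatives. Letting $\lambda\to0$ in \eqref{res} gives $\LL H<0$ outside $B_{R+2}$. Moreover $H>0$, and $\inf H=0$ because $\E^0[H(L_t)]\to0$. By Lemma \ref{lfl} (iii), $\process{F}$ is transient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tint} (ii)]
Fix an integer $N>4/\eta$ and a large number $R_0$. For $n\geq1$, put
$$R_n:=R_{n-1}^N,\qquad \rho_n:=R_{n-1}^{-2},\qquad \ell_n:=R_{n-1}^4\leq R_n^\eta,$$
and let
$$\psi(\xi):=\xi^2+\sum_{n\geq1}\rho_n\big(1-e^{-R_n^2\xi^2}\big).$$
This is a Bernstein function of $\xi^2$. For $|\xi|\leq R_n^{-2}$ we have $\psi(\xi)\leq CR_n^{-2}$. So the integrals of $1/\psi$ over these shrinking intervals do not tend to zero, and the L\'evy process is recurrent.

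Its jumps of level $n$ have intensity $\rho_ng_{R_n^2}(y)dy$. At the point $x$, we suppress those with $\big||y|-|x|\big|\leq\ell_n$. By Lemma \ref{lcon} (a), the Laplacian and the remaining jumps generate a symmetric nice Feller process. The suppressed set of level $n$ has length at most $4\ell_n$, and on it
$$(1-\cos\xi y)g_{R_n^2}(y)\leq C\,\frac{1-e^{-R_n^2\xi^2}}{R_n+|y|}\leq2C\,\frac{1-e^{-R_n^2\xi^2}}{R_n+|x|}.$$
Therefore $0\leq\psi(\xi)-q(x,\xi)\leq C'(1+|x|)^{-1+\eta}\psi(\xi)$.

To prove transience, let $H_n(x):=1/\cosh(x/R_{n-1}^3)$. Then $H_n''\leq R_{n-1}^{-6}H_n$ and
\begin{equation}\label{sech}
H_n(x+y)+H_n(x-y)\leq2\cosh(y/R_{n-1}^3)H_n(x).
\end{equation}
Since $\int\cosh(by)g_t(y)dy=e^{b^2t}$, the Laplacian and the levels $i<n$ contribute at most $3R_{n-1}^{-4}H_n\leq\rho_nH_n/4$ to $\LL H_n$. The remaining jumps of level $n$ have total rate at least $\rho_n/2$. A jump of level $i\geq n$ lands at a point $z$ with $|z|>\ell_i$, where
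$$H_n(z)\leq H_i(z)\leq2e^{-R_{i-1}/2}H_{i+1}(z).$$
Also, $g_{R_i^2}*H_{i+1}\leq2H_{i+1}$ by \eqref{sech}. Altogether,
$$\LL H_n\leq-\frac{\rho_n}{4}H_n+4\sum_{i\geq n}e^{-R_{i-1}/2}H_{i+1}.$$
If $R_0$ is large, then $4e^{-R_{i-1}/2}\leq2^{-i-3}R_{i-1}^{-2N}=2^{-i-3}\rho_{i+1}$ for all $i\geq1$. Hence $H:=\sum_{n\geq1}2^{-n}H_n$ satisfies $\LL H\leq-\rho_1H_1/8<0$. Since $H$ vanishes at infinity, Lemma \ref{lfl} (iii) completes the proof.
\end{proof}

\section{Recurrence and transience near a subordinate Brownian motion}\label{s3}

In this section, $f$ satisfies \eqref{scal} and $\psi(\xi)=f(|\xi|^2)$. Unless stated otherwise, the positive constants $c,C,c_i,C_i$ depend only on $d$, $a$ and $\alpha$. The meaning of ``large $r$'' may depend on all the data.

We begin with some facts about a Bernstein function $k$. By concavity, $k(s)\leq k(t)\max\{1,s/t\}$. Let $u_k$ be the potential measure of the associated subordinator, so that $\int e^{-st}u_k(dt)=1/k(s)$. By \cite[Proposition III.1]{Ber}, there are absolute constants such that
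\begin{equation}\label{ren}
\frac{c}{k(1/T)}\leq u_k[0,T]\leq\frac{C}{k(1/T)},\qquad T>0.
\end{equation}
Let $\sigma_T$ be the law of the subordinator at its first passage above $T$. It is carried by $[T,\infty)$, and the strong Markov property gives
\begin{gather}
k(s)\int_{[0,T]}e^{-st}u_k(dt)=\int(1-e^{-st})\,\sigma_T(dt),\label{over}\\
u_k(T,T']\leq\sigma_T[T,T']\,u_k[0,T'],\qquad T<T'.\label{over2}
\end{gather}
Let $\LL_k$ be the L\'evy generator with symbol $k(|\xi|^2)$. Its L\'evy density $j_k(|y|)$ is the integral of $g_t(y)$ against the L\'evy measure of the subordinator. So $j_k$ is continuous and nonincreasing, and either zero or strictly positive. Moreover,
\begin{equation}\label{gauss}
g_t(y)\leq C|y|^{-d}\big(1-e^{-t/|y|^2}\big),\qquad\text{whence}\qquad j_k(r)\leq Cr^{-d}k(r^{-2}).
\end{equation}
Define $K_k(r)$ as in \eqref{eps}, with $j_k$ in place of $j$ and with $f$ unchanged. If $k(r^{-2})=f(r^{-2})$, then \eqref{scal} and \eqref{gauss} show that, for some $C_0\geq1$,
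\begin{equation}\label{Kb}
K_k(r)\leq C_0\delta(r)^{-1/\alpha}\quad\text{whenever the right-hand side is at most }r.
\end{equation}
By \eqref{scal} and \eqref{ren}, we can also fix $M=M(a,\alpha)>1$ such that
\begin{equation}\label{M}
u_f(T,MT]\geq u_f[0,T],\qquad T\geq1.
\end{equation}

Both of our Lyapunov functions are Gaussian mixtures with respect to the measure $v$ of the next lemma.

\begin{lemma}\label{lv}
Let $A>0$ and $A\delta\leq\alpha/4$. Put
$$W(t):=\exp\left[-A\int_1^{\sqrt{t\vee1}}\delta(s)\frac{ds}{s}\right],\qquad v(dt):=W(t)u_f(dt).$$
Then $W(s)\leq(t/s)^{\alpha/8}W(t)$ for $0<s\leq t$, and
\begin{equation}\label{vb}
v[0,T]\leq\frac{CW(T)}{f(1/T)},\qquad v(T,MT]\geq\frac{cW(T)}{f(1/T)},\qquad T\geq1.
\end{equation}
Further, $\int g_{1+t}(0)v(dt)=\infty$ if, and only if, $I(A)=\infty$.
\end{lemma}

\begin{proof}
The bound on $W$ is immediate. If $i\geq0$ and $2^{-i}T\geq1$, then \eqref{scal} and \eqref{ren} give
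$$v(2^{-i-1}T,2^{-i}T]\leq C2^{i\alpha/8-i\alpha/2}\,W(T)/f(1/T).$$
Also, $v[0,1]\leq C/f(1)\leq CT^{-\alpha/2}/f(1/T)\leq CW(T)/f(1/T)$. Summing proves the first inequality in \eqref{vb}. The second follows from \eqref{ren} and \eqref{M}. Splitting the integral at $t=1/s$, we now see that $\int e^{-st}v(dt)$ is comparable to $W(1/s)/f(s)$ for $s\leq1$. It is bounded for $s\geq1$. The last claim follows from
$$\int g_{1+t}(0)v(dt)=\int_{\R^d}\hat g_1(\xi)\int e^{-t|\xi|^2}v(dt)\,d\xi.\qedhere$$
\end{proof}

Write $k\succeq f$ if $u_f(dt)=w(t)u_k(dt)$ for a continuous nonincreasing function $w:[0,\infty)\to(0,\infty]$ which is finite on $(0,\infty)$. For example, $f\succeq f$. Also, every positive multiple of $s^{\beta/2}$ is $\succeq s^{\alpha/2}$ when $\alpha\leq\beta\leq2$, since $w$ is then a multiple of $t^{(\alpha-\beta)/2}$. Theorem \ref{tmain} (i) is the case $k=f$ of the following result.

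\begin{theorem}\label{tgen}
There is $A^*=A^*(d,a,\alpha)$ with the following property. Let $\process{F}$ be a nice Feller process. Suppose that for every $x$ with $r=|x|$ large there are $\gamma>0$ and a Bernstein function $k\succeq f$, both depending on $x$, such that $k(r^{-2})=f(r^{-2})$ and
\begin{equation}\label{closek}
|\gamma q(x,\xi)-k(|\xi|^2)|\leq\delta(r)K_k(r)^{-d}\psi(\xi),\qquad|\xi|\leq r^{-1/2}.
\end{equation}
If $I(A^*)=\infty$, then $\process{F}$ is recurrent.
\end{theorem}

\begin{proof}
We proceed in four steps.

\textbf{Step 1.} We first regularize $\delta$. Let $\beta:=\alpha/8$. The constant $A=A(d,a,\alpha)$ will be chosen in Step 4, and the constants $c,C,c_1,C_1$ below do not depend on it. Choose $\delta_0\in(0,1)$ such that
\begin{equation}\label{d0}
A\delta_0\leq\alpha/4\qquad\text{and}\qquad AC_0^\beta\delta_0^{7/8}\leq\beta,
\end{equation}
and put $A^*:=3/\delta_0\geq A$. Since $\psi(\xi)\geq f(1)|\xi|^2$ for $|\xi|\leq1$, the condition $I(A^*)=\infty$ forces $\delta(r)<\delta_0$ for large $r$. After changing $\delta$ on a bounded interval, we may assume that $\delta\leq\delta_0$.

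Set $\delta=\delta(1)$ on $(0,1)$ and $\bar\delta(r):=\beta r^{-\beta}\int_0^r\delta(s)s^{\beta-1}ds$. Then $\bar\delta$ is continuous and nonincreasing, $\delta\leq\bar\delta\leq\delta_0$, and $r^\beta\bar\delta(r)$ is nondecreasing. From $r\bar\delta'=\beta(\delta-\bar\delta)$ we get $\int_1^\infty(\bar\delta-\delta)dr/r<\infty$. Replacing $\delta$ by $\bar\delta$ therefore preserves $I(A)=\infty$, and it weakens \eqref{closek}. So we may assume that $\delta$ itself has the properties of $\bar\delta$.

With $W$ and $v$ as in Lemma \ref{lv}, define
$$G_n(y):=\int_{[0,n]}g_{1+t}(y)v(dt),\qquad \Theta(r):=W(r^2)r^{-d}.$$
Fix $x$ with $r=|x|$ large, the corresponding $\gamma$, $k$ and $w$, and $n>r^2$. Our aim is to show that $\LL G_n(x)\geq0$.

\textbf{Step 2.} We claim that
\begin{equation}\label{step2}
\LL_kG_n(x)\geq c_1A\delta(r)\Theta(r)-2r^2g_1(x).
\end{equation}
Let $\mu$ be the measure on $(0,n]$ given by $\mu[t,n]=W(t)w(t)$. The restriction of $v$ to $[0,n]$ is the $\mu(dT)$-mixture of the restrictions of $u_k$ to $[0,T]$. Hence \eqref{over} and Fourier inversion yield
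$$\LL_kG_n(x)=\iint\big(g_{1+t}(x)-g_1(x)\big)\sigma_T(dt)\mu(dT).$$
For $t\leq1$ the integrand is nonnegative, since $r$ is large. By \eqref{over} with $s=1$,
$$(1-e^{-1})\int\sigma_T(1,\infty)\mu(dT)\leq k(1)\int e^{-t}v(dt)\leq\frac{k(1)}{f(1)}\leq\frac{r^2k(r^{-2})}{f(1)}\leq r^2.$$
Further, $g_{1+t}(x)\geq cr^{-d}$ for $r^2/2\leq t\leq Mr^2$. Consequently,
\begin{equation}\label{step2a}
\LL_kG_n(x)\geq cr^{-d}\int_{[r^2/2,r^2]}\sigma_T[T,Mr^2]\,\mu(dT)-2r^2g_1(x).
\end{equation}
By \eqref{M} and the monotonicity of $w$,
$$w(r^2)u_k(r^2,Mr^2]\geq u_f(r^2,Mr^2]\geq u_f[0,r^2]\geq w(r^2)u_k[0,r^2].$$
This has two consequences. First, $u_k(r^2,Mr^2]\geq\frac12u_k[0,Mr^2]$, so \eqref{over2} gives $\sigma_T[T,Mr^2]\geq1/2$ for $T\leq r^2$. Second, $w(r^2)\geq u_f[0,r^2]/u_k[0,Mr^2]\geq c$, by \eqref{ren} and $k(r^{-2})=f(r^{-2})$. Thus, on $[r^2/2,r^2]$,
$$\mu(dT)\geq-w(r^2)W'(T)\,dT\geq cA\delta(r)W(r^2)\frac{dT}{T}.$$
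Inserting these bounds into \eqref{step2a} proves \eqref{step2}.

\textbf{Step 3.} Next, we show that
\begin{equation}\label{step3}
(\gamma\LL-\LL_k)G_n(x)\geq-C_1\delta(r)\Theta(r).
\end{equation}
Put $K:=K_k(r)$ and $T_0:=r^2/K^2$. Since $\delta(r)\geq\delta(1)r^{-\beta}$ and $r$ is large, we have $\delta(r)\geq1/r$, and \eqref{Kb} gives $K\leq C_0\delta(r)^{-1/\alpha}\leq r^{1/4}$. By \eqref{d0},
$$\log\frac{W(T_0)}{W(r^2)}=A\int_{r/K}^r\delta(s)\frac{ds}{s}\leq\frac{A\delta(r)K^\beta}{\beta}\leq1.$$
Together with \eqref{vb}, this shows that
\begin{equation}\label{mass}
W(T_0)\leq eW(r^2),\qquad v[0,T_0]\leq\frac{CW(r^2)}{f(K^2/r^2)}\leq\frac{CW(r^2)}{f(r^{-2})}.
\end{equation}
Let $E(\xi):=|\gamma q(x,\xi)-k(|\xi|^2)|$. By \eqref{closek}, $|\gamma q(x,\xi)|\leq2f(r^{-2})$ for $|\xi|\leq1/r$. The function $|q(x,\cdot)|^{1/2}$ is subadditive, so
\begin{equation}\label{crude}
E(\xi)+\psi(\xi)\leq4f(r^{-2})(1+r|\xi|)^2,\qquad\xi\in\R^d.
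\end{equation}

Fix a smooth function $\chi$ with $1_{B_{1/4}}\leq\chi\leq1_{B_{1/2}}$. Let $h:=\int_{[0,T_0]}g_{1+t}\,v(dt)$, and split $G_n=h_1+h_2+h_3$, where
$$h_1:=G_n-h,\qquad h_2:=(1-\chi(\cdot/r))h,\qquad h_3:=\chi(\cdot/r)h.$$
For $i=1,2$ we use the bound $|(\gamma\LL-\LL_k)h_i(x)|\leq\int E|\hat h_i|\,d\xi$. We estimate $E$ by \eqref{closek} for $|\xi|\leq r^{-1/2}$, and by \eqref{crude} otherwise.

For $h_1$, we have
$$|\hat h_1(\xi)|\leq W(T_0)e^{-T_0|\xi|^2/2}\int e^{-t|\xi|^2/2}u_f(dt)\leq\frac{2W(T_0)e^{-T_0|\xi|^2/2}}{\psi(\xi)}.$$
Substituting $z=r\xi$, and using $K^2\leq\sqrt r$ and $\psi(\xi)\geq f(r^{-2})$ for $|z|>\sqrt r$, we obtain
$$\int E|\hat h_1|\,d\xi\leq C\Theta(r)\left(\frac{\delta(r)}{K^d}\int_{\R^d}e^{-|z|^2/2K^2}dz+\int_{\{|z|>\sqrt r\}}(1+|z|)^2e^{-|z|/2}dz\right)\leq C\delta(r)\Theta(r).$$

For $h_2$, note that the functions $(1-\chi)g_\tau$, $0<\tau\leq2$, form a bounded subset of the Schwartz space. By scaling, $|\hat h_2(\xi)|\leq Cv[0,T_0](1+r|\xi|)^{-d-4}$. So \eqref{mass} and \eqref{crude} give
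$$\int E|\hat h_2|\,d\xi\leq C\Theta(r)\int_{\R^d}\frac{\delta(r)+1_{\{|z|>\sqrt r\}}}{(1+|z|)^{d+2}}\,dz\leq C\delta(r)\Theta(r).$$

Finally, $h_3$ is nonnegative and supported in $B_{r/2}$. Hence $\LL h_3(x)=\int h_3(x+y)\nu(x,dy)\geq0$. By \eqref{mass} and the definition of $K$,
$$\LL_kh_3(x)\leq j_k(r/2)\,v[0,T_0]\leq C\delta(r)\Theta(r).$$
The three estimates prove \eqref{step3}.

\textbf{Step 4.} Choose $A:=(C_1+1)/c_1$. Since $\delta(r)\Theta(r)\geq\delta(1)r^{-d-1}$, \eqref{step2} and \eqref{step3} show that $\LL G_n(x)\geq0$ for all large $|x|$ and all $n>|x|^2$. The functions $G_n(0)-G_n$ increase to
$$V(y):=\int\big(g_{1+t}(0)-g_{1+t}(y)\big)v(dt).$$
The integrand and its first two derivatives are $O(t^{-1-d/2})$ locally uniformly in $y$, and $v[0,T]=O(T)$. So the convergence holds in $C^2$ on compact sets. Using this for the local part of $\LL$ and the small jumps, and monotone convergence for the large jumps, we get $\LL V(x)\leq0$ for large $|x|$. By Lemma \ref{lv}, $V(y)\to\int g_{1+t}(0)v(dt)=\infty$ as $|y|\to\infty$. Lemma \ref{lfl} (ii) completes the proof.
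\end{proof}

For instance, take $d=1$, $f(s)=\sqrt s$ and $\delta(r)=1/r$. Theorem \ref{tgen} shows that a nice Feller process is recurrent if, for $x$ outside a compact set, $q(x,\cdot)$ is a positive multiple of $|\xi|^{\alpha(x)}$ with $1\leq\alpha(x)\leq2$. This gives the assertion of \cite[Theorem 2.10 (i)]{San} without symmetrization.

We turn to the sharpness of the weighted condition.

\begin{proof}[Proof of Theorem \ref{tmain} (ii)]
Here the constants may also depend on $D$. Let $A\leq\alpha/4$ satisfy $I(A)<\infty$. Take $W$ and $v$ from Lemma \ref{lv}, and let $\Theta(r):=W(r^2)r^{-d}$ as before. The function
$$H(y):=\int g_{1+t}(y)v(dt)$$
is strictly positive and radially decreasing, belongs to $C_b^2(\R^d)$ and vanishes at infinity. We write $H(s)$ for its value at $|y|=s$. Throughout, $r=|x|$ is large, and no constant depends on $A$.

\textbf{Step 1.} We need three estimates for $H$. Since $W(t)=W(\infty)+\int_t^\infty|W'(T)|dT$, formula \eqref{over} with $k=f$ gives
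$$\LL_fH(x)=-g_1(x)+\int_1^\infty|W'(T)|\int g_{1+t}(x)\sigma_T(dt)\,dT.$$
For $T\geq r^2$, the inner integral is at most $CT^{-d/2}$, and $T|W'(T)|\leq A\delta(r)W(r^2)$. For $1\leq T\leq r^2$, by \eqref{gauss}, \eqref{over}, \eqref{ren} and \eqref{scal}, the inner integral is at most
$$Cr^{-d}f(r^{-2})u_f[0,T]\leq Cr^{-d}(T/r^2)^{\alpha/2}.$$
In this range, Potter's bound for slowly varying functions gives $\delta(\sqrt T)\leq2(r^2/T)^{\alpha/8}\delta(r)$. So $T|W'(T)|\leq A\delta(r)W(r^2)(r^2/T)^{\alpha/4}$. Integrating in $T$, we get
\begin{equation}\label{H1}
\LL_fH(x)\leq C_2A\delta(r)\Theta(r).
\end{equation}
Next, keeping only $t\in(s^2,Ms^2]$ and using \eqref{vb}, we find
\begin{equation}\label{H2}
H(s)-H(2s)\geq c\,\Theta(s)/f(s^{-2}),\qquad s\geq1.
\end{equation}
Finally, $|D^2g_{1+t}(y)|\leq C(r^2\vee t)^{-1-d/2}$ for $|y|\geq r$, and $v[0,2^ir^2]\leq C2^iW(r^2)/f(r^{-2})$ for $i\geq0$. Summing over $i$ yields
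\begin{equation}\label{H3}
|D^2H(y)|\leq Cr^{-2}\Theta(r)/f(r^{-2}),\qquad|y|\geq r.
\end{equation}

\textbf{Step 2.} We construct the process. By \eqref{Kb} and slow variation, $K=K(r)\leq r^{1/4}$ for large $r$. Since $f$ is continuous and strictly increasing, $K$ is continuous there. Let $Z$ be uniformly distributed on $\{1\leq|z|\leq2\}$. For a small constant $\kappa>0$, put
$$\ell:=\frac{r}{4K},\qquad b_1:=\frac{\eps(r)f(r^{-2})}{9},\qquad b_2:=\kappa\ell^dj(r/2)\leq\kappa\,\eps(r)f(K^2/r^2),$$
and define
\begin{align*}
\mathcal{B}_1h(x)&:=b_1\big(\tfrac12h(4x)+\tfrac12h(-2x)-h(x)\big),\\
\mathcal{B}_2h(x)&:=b_2\sum_{z\in\{0,2x\}}\E\big[h(z+2\ell Z)-h(z+\ell Z)\big].
\end{align*}
The first operator adds the jumps $\pm3x$. The second takes some of the jumps landing near the origin and doubles their distance from it, and it treats the opposite jumps in the same way. Both have symmetric kernels. Let
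$$\LL:=\LL_f+\zeta(x)(\mathcal{B}_1+\mathcal{B}_2),$$
where $\zeta:\R^d\to[0,1]$ is continuous, vanishes on a large ball and equals $1$ outside a larger one. The rates $b_1$ and $b_2$ are continuous and tend to zero, so the perturbation is bounded on $C_\infty(\R^d)$.

The operator $\mathcal{B}_2$ removes jump density at most $\kappa j(r/2)$, and only where $r/2\leq|y|\leq3r/2$. There $j(r/2)\leq D^2j(|y|)$. So, for small $\kappa$, the jump kernel of $\LL$ dominates $\frac12j(|y|)dy$. By Lemma \ref{lcon}, using (a) if $j=0$ and (b) with $J=\frac12\min\{1,j\}$ otherwise, $\LL$ generates a symmetric nice Feller process.

The symbol of $\mathcal{B}_1$ is
$$b_1(1-\cos\langle\xi,3x\rangle)\leq\tfrac92b_1\min\{1,r^2|\xi|^2\}\leq\tfrac12\eps(r)\psi(\xi).$$
The symbol of $\mathcal{B}_2$ is $2b_2\cos\langle\xi,x\rangle\,\E[\cos\langle\xi,\ell Z\rangle-\cos\langle\xi,2\ell Z\rangle]$. Its modulus is at most
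$$Cb_2\min\{1,r^2|\xi|^2/K^2\}\leq C\kappa\,\eps(r)\psi(\xi).$$
Thus, for small $\kappa$, \eqref{close} holds with $\gamma=1$ for all $|x|\geq1$ and all $\xi$.

\textbf{Step 3.} It remains to prove transience. By \eqref{H2}, $\mathcal{B}_1H(x)\leq-c_2\eps(r)\Theta(r)$. Since $Z$ is symmetric and $|2\ell Z|\leq r$, Taylor's formula and \eqref{H3} bound the term $z=2x$ of $\mathcal{B}_2H(x)$ by
$$\frac{Cb_2\Theta(r)}{K^2f(r^{-2})}\leq C\kappa\,\eps(r)\Theta(r)\leq\frac{c_2}{2}\eps(r)\Theta(r),$$
provided that $\kappa$ is small. We now fix $\kappa$. Since $1\leq\ell\leq r/4$, \eqref{H2} bounds the term $z=0$ by
$$-\frac{c\,b_2\ell^{-d}W(r^2)}{f(K^2/r^2)}=-c\kappa\,\frac{r^dj(r/2)}{f(K^2/r^2)}\,\Theta(r).$$
If $K>1$, the last fraction equals $\delta(r)$. If $K=1$, then $\eps(r)=\delta(r)$. In both cases, $(\mathcal{B}_1+\mathcal{B}_2)H(x)\leq-c_3\delta(r)\Theta(r)$.

Take $A=A_*:=\min\{\alpha/4,c_3/(2C_2)\}$. By \eqref{H1}, $\LL H(x)<0$ for large $|x|$, and the process is transient by Lemma \ref{lfl} (iii).
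\end{proof}

\begin{proof}[Proof of Corollary \ref{cmain}]
(i) Put $\delta(r):=\min\{1,(C_0^d\omega(r))^{\alpha/(d+\alpha)}+r^{-\alpha/8}\}$. Then $\int_1^\infty\delta(r)dr/r<\infty$. By \eqref{Kb}, $\eps(r)\geq C_0^{-d}\delta(r)^{1+d/\alpha}\geq\omega(r)$ for large $r$. Looking at a single distant point $x$, we see that $Q\geq\psi/2$ near the origin. Hence \eqref{CF} implies $I(A^*)=\infty$, and Theorem \ref{tmain} (i) applies.

(ii) Take $f(s)=s^{d/2}$. For $d=2$, we have $j=0$ and $\eps=\delta$. For $d=1$, we have $j(r)=1/(\pi r^2)$, so $K=4/(\pi\delta)$ and $\eps=\pi\delta^2/4$. Let $\delta(r):=\min\{1,b/\log r\}$ with $b>0$. Near the origin, the weight in $I(A)$ is a constant multiple of $(\log(1/|\xi|))^{-Ab}$. So $I(A)=\infty$ if, and only if, $Ab\leq1$. Now apply Theorem \ref{tmain} (i) with $b=1/A^*$, and Theorem \ref{tmain} (ii) with $b=2/A_*$. In the latter case $Q\leq2\psi$, because $\eps\leq1$.
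\end{proof}

\end{document}
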